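\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\bR{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\wt{\widetilde}
\def\tr{\operatorname{tr}}
\def\Op{\operatorname{Op}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A sharp criterion for the limit from Hartree dynamics\\ to the relativistic Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

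\begin{document}
\maketitle

\begin{abstract}
We study the semiclassical limit of the Hartree equation for $N=\eps^{-3}$ relativistic fermions, for interactions up to and including the critical ones, such as the contact and the dipolar interaction. Under a Penrose condition, which is void in the subcritical case, smooth data follow the Vlasov dynamics with the optimal trace norm error $N\eps^2$. For critical interactions and positive data we prove that the condition is also necessary, marginal cases included: without it, no bound of order $N\eps^\beta$ with $\beta>0$ holds. In particular, the approximation fails for strong repulsion, even near local equilibria, and it can fail where the Vlasov equation is well posed.
\end{abstract}

\section{Introduction}

This paper concerns the classical limit of the mean-field dynamics of $N$ fermions with kinetic energy $E(v)=\sqrt{1+v^2}$. For particles occupying a region of size one, the effective Planck constant is $\eps=N^{-1/3}$. The state is described by a \emph{fermionic density}, an operator $0\le\omega_N\le1$ on $L^2(\bR^3)$ with trace $N$. It evolves by the Hartree equation
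\begin{equation}\label{eq:H}
i\eps\partial_t\omega_{N,t}=\big[\sqrt{1-\eps^2\Delta}+V*\rho_t,\ \omega_{N,t}\big],\qquad \rho_t(x)=N^{-1}\omega_{N,t}(x;x).
\end{equation}
For regular $V$, this equation was derived from the many-body dynamics in \cite{BPS}.

The Weyl quantization and the density of a function $u$ on phase space are
\[
\Op(u)(x;y)=\eps^{-3}\int u\Big(\frac{x+y}2,v\Big)e^{iv\cdot(x-y)/\eps}\,dv,\qquad \rho[u](x)=\int u(x,v)\,dv,
\]
and $u$ is called the Wigner transform of $\Op(u)$. Let $W_N$ be the Wigner transform of $\omega_N$. One expects $\omega_{N,t}$ to be close to $\wt\omega_{N,t}=\Op(\wt W_{N,t})$, where $\wt W_{N,t}$ is the solution with initial datum $W_N$ of the relativistic Vlasov equation
\begin{equation}\label{eq:V}
\partial_tW_t+\frac{v}{\sqrt{1+v^2}}\cdot\nabla_xW_t=\nabla(V*\rho[W_t])\cdot\nabla_vW_t .
\end{equation}

Building on \cite{BPSS}, Dietler, Rademacher and Schlein \cite[Theorem 2.1]{DRS} proved that
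\begin{equation}\label{eq:DRS}
\tr|\omega_{N,t}-\wt\omega_{N,t}|\le C_tN\eps
\end{equation}
for $V\in W^{2,\infty}$ and for $W_N$ bounded in a weighted $H^6$ space. Using estimates from \cite{LaS}, Leopold and Saffirio \cite{LeS} extended (\ref{eq:DRS}) to $V=\pm|x|^{-a}$ with $0<a\le1$, as long as the Vlasov solution is smooth. Weak convergence in the Coulomb case goes back to \cite{AMS}. In the non-relativistic setting, second order accuracy is known for sufficiently regular potentials \cite{AKN,Sm}.

Our goal is to find the limits of validity of a bound like (\ref{eq:DRS}). We improve the rate to $N\eps^2$, which is optimal, and we allow interactions whose Fourier transform does not decay, such as $V=g\delta$. For these critical interactions the force in (\ref{eq:V}) loses a full derivative, and the answer depends on the data. Among positive smooth data, we identify exactly those for which the approximation holds.

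The closest earlier work is due to Han-Kwan and Rousset \cite{HR2}. For the non-relativistic contact interaction, they proved convergence of the Wigner transform in Sobolev norms, for short times and without a stated rate. They assume a quantum Penrose condition, of a type introduced in \cite{LSa}; our condition is its relativistic version. From \cite{HR1,HR2} we take the idea of estimating the density in $L^2$ in time, by inverting an operator whose symbol is the Penrose function. Growing modes are known to cause ill-posedness and instability in related classical problems \cite{BN,HH,Ba}, and it is remarked in \cite{HR2} that necessity of the Penrose condition follows by adapting \cite{HH}.

Two new difficulties arise here. First, the velocity is bounded and the Hessian of $E$ degenerates at infinity, so that dispersion does not improve at frequencies above $1/\eps$. We obtain the required decay from the concavity of the Hamilton--Jacobi phase and from a representation of $\sqrt{1-\eps^2\Delta}$ as an average of translations. Second, the Penrose condition can fail without any growing mode, because of undamped waves with phase velocity at least one. We show that all such data are limits of data with growing modes, which gives an exact criterion. As a consequence, strong repulsion destroys the approximation even near local equilibria. In the non-relativistic repulsive case, by contrast, local Maxwellians are stable \cite{HR2}.

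\section{Main results}

Let $\cS=\cS(\bR^3\times\bR^3)$ be the Schwartz space, with the norms
\[
\|u\|_{(n)}=\sum_{|\alpha|+|\beta|\le n}\|(x,v)^\beta\partial^\alpha u\|_{L^2}.
\]
We write $D=-i\nabla$ and $\jb x=(1+x^2)^{1/2}$. We consider interactions of the form
\begin{equation}\label{eq:int}
V*\rho=g(D)\rho+g_1(D)\rho+V_2*\rho .
\end{equation}
Here $g$ and $g_1$ are real and even, $g$ is homogeneous of degree zero and smooth away from the origin, $g_1$ is a bounded Borel function tending to zero at infinity, and $V_2\in W^{1,\infty}(\bR^3)$ is real. With $g=0$, this class contains $W^{2,\infty}$ and $\pm|x|^{-a}$ for all $0<a<3$. Constant $g$ gives the contact interaction, and $g(k)=3k_3^2/k^2-1$ gives the dipolar one. We solve (\ref{eq:H}) in the space $X$ of self-adjoint operators with finite norm $\|Q\|_X=\tr|(1-\Delta)Q(1-\Delta)|$.

For $F\in\cS$, $\Im z>0$ and $\xi\in\bR^3\setminus\{0\}$, the Lindhard function is
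\begin{equation}\label{eq:Pi}
\Pi_F(x,z,\xi)=\int\frac{F(x,v-\xi/2)-F(x,v+\xi/2)}{z-E(v+\xi/2)+E(v-\xi/2)}\,dv .
\end{equation}

\begin{definition}
A real $F\in\cS$ is \emph{stable} if $\inf_{x,z,\xi}|1-g(\xi)\Pi_F(x,z,\xi)|>0$. A \emph{growing mode} of $F$ is a point $(x,z,\xi)$ with $\Im z>0$ and $g(\xi)\Pi_F(x,z,\xi)=1$.
\end{definition}

In the first theorem, we show convergence for as long as the Vlasov solution is smooth and stable.

\begin{theorem}\label{thm:conv}
Let $V$ be as in (\ref{eq:int}) and let $W_0\in\cS$ be stable. Then (\ref{eq:V}) has a unique maximal solution $W\in C([0,T^*);\cS)$ with datum $W_0$ such that every $W_t$ is stable, and $T^*>0$.

Let $\omega_N$ be fermionic densities with $W_N\to W_0$ in $\cS$, and let $T<T^*$. For all large $N$, the solution $\wt W_N$ of (\ref{eq:V}) with datum $W_N$ exists on $[0,T]$, and $\wt W_N\to W$ in $C([0,T];\cS)$. Moreover, (\ref{eq:H}) has a unique solution in $C([0,T];X)$ with datum $\omega_N$, and
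\begin{equation}\label{eq:main}
\tr|\omega_{N,t}-\wt\omega_{N,t}|\le CN\eps^2,\qquad \|\omega_{N,t}-\wt\omega_{N,t}\|_{\rm op}\le C\eps^2
\end{equation}
for $t\in[0,T]$, with $C$ independent of $N$.
\end{theorem}

\begin{remark}\label{rem:opt}
If $g=0$, every real datum is stable. If moreover $V\in W^{2,\infty}$, as in \cite{DRS}, then $T^*=\infty$. For every $V$, the power $\eps^2$ in the trace norm bound is optimal. These claims are checked at the end of Section \ref{sec:conv}. We require smoother data than \cite{DRS}, and we do not track the dependence of $C$ on $T$. As in (\ref{eq:DRS}), the smoothness assumption restricts us to mixed states.
\end{remark}

The next theorem shows that stability cannot be weakened, even if one accepts a slower rate and another effective equation. We call a probability density $W_0\in\cS$ \emph{admissible} if $0<W_0<(2\pi)^{-3}$. The upper bound is the Pauli principle.

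\begin{theorem}\label{thm:iff}
In (\ref{eq:int}), assume that $V_2=0$ and $|g_1(k)|\le C\jb k^{-c_0}$ for some $c_0>0$. For admissible $W_0$, the following are equivalent.
\begin{itemize}
\item[(i)] $W_0$ is stable.
\item[(ii)] For every sequence of fermionic densities with $W_N\to W_0$ in $\cS$, there is $T>0$ such that, for large $N$, both solutions exist on $[0,T]$, $\wt W_{N,t}$ is bounded in $\cS$, and (\ref{eq:main}) holds.
\item[(iii)] For every such sequence there are $T,\beta,C>0$ and functions $F_{N,t}\in\cS$ with $\|\rho[F_{N,t}]\|_{W^{1,1}}\le C$ such that, for large $N$, the Hartree solution exists on $[0,T]$ and satisfies there
\[
\tr|\omega_{N,t}-\Op(F_{N,t})|\le CN\eps^\beta .
\]
\end{itemize}
\end{theorem}

Failure of (iii) excludes every power rate. We do not claim that the error is then of order $N$. In the last theorem, we evaluate the criterion for the contact interaction.

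\begin{theorem}\label{thm:contact}
Let $V=g\delta$ with $g\in\bR$.
\begin{itemize}
\item[(a)] Every admissible $W_0$ is stable if $|g|$ is small, and is not stable if $|g|$ is large, for either sign of $g$.
\item[(b)] Let $W_0=\Phi(x,E(v))$ be admissible, with $\Phi$ smooth and $\partial_E\Phi<0$. Then $W_0$ is stable if and only if $-1/\chi_-<g<1/\chi_+$, where
\[
\chi_+=\max_x\int W_0\,\frac{E^2+v_1^2}{E\,(E^2-v_1^2)}\,dv,\qquad
\chi_-=\sup_{x,\xi}\int\frac{W_0(x,v-\xi/2)-W_0(x,v+\xi/2)}{E(v+\xi/2)-E(v-\xi/2)}\,dv .
\]
\item[(c)] There are $g<0$, $T>0$ and an admissible $W_0$ for which (iii) fails, although for every real sequence $W_N\to W_0$ in $\cS$ the Vlasov solutions exist and are bounded in $C([0,T];\cS)$ for large $N$.
\end{itemize}
\end{theorem}

\section{Trace norm convergence for stable data}\label{sec:conv}

Here we prove Theorem \ref{thm:conv}. We correct the Vlasov solution to high order in $\eps$, and then compare it with the Hartree solution through an estimate that loses a fixed power of $\eps$. The linear estimates and the existence theory for (\ref{eq:V}) are postponed to Section \ref{sec:aux}.

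\bigskip

{\bf Notation.} We regard $\eps\in[0,1]$ as a parameter. We write $u=O(a)$ in $\cS$, in $\cS_x=\cS(\bR^3_x)$ or in $C_b^\infty$ if each seminorm of $u/a$ is bounded uniformly in $\eps$, in times and in frequencies. In Section \ref{sec:aux}, each such bound depends on finitely many seminorms of the given functions. Define
\begin{equation}\label{eq:br}
\{U,u\}_\eps=\int_{-1/2}^{1/2}\nabla U(x+\theta\eps D_v)\cdot\nabla_vu\,d\theta,\qquad
\{E,u\}_\eps=-\int_{-1/2}^{1/2}\nabla E(v+\theta\eps D_x)\cdot\nabla_xu\,d\theta .
\end{equation}
Then $[E(\eps D)+U,\Op(u)]=i\eps\Op(\{E+U,u\}_\eps)$. Hence (\ref{eq:H}) reads $\partial_tW=\{E+V*\rho[W],W\}_\eps$ for the Wigner transform, and (\ref{eq:V}) is the case $\eps=0$. After a partial Fourier transform, the operators in (\ref{eq:br}) are multiplications. For $U\in C_b^\infty$ and $u\in\cS$, the brackets are therefore $O(1)$ in $\cS$, and Taylor's formula gives
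\begin{equation}\label{eq:moyal}
\{E+U,u\}_\eps-\{E+U,u\}_0=\frac{\eps^2}{24}\big(\nabla^3E:\nabla_x^3u-\nabla^3U:\nabla_v^3u\big)+O(\eps^4)\quad\text{in }\cS .
\end{equation}
We also use
\begin{equation}\label{eq:weyl}
\eps^3\tr|\Op(u)|+\|\Op(u)\|_{\rm op}\le C\|u\|_{(4)},\qquad\|\Op(u)\|_X\le C\eps^{-7}\|u\|_{(8)} .
\end{equation}
The trace bounds follow, as in \cite{DRS}, from $\|\jb x^{-2}\jb{\eps D}^{-2}\|_{\rm HS}\le C\eps^{-3/2}$ and $\|\Op(u)\|_{\rm HS}=C\eps^{-3/2}\|u\|_{L^2}$. The operator norm is bounded by the $L^1$ norm of the Fourier transform of $u$.

A \emph{background} on $I=[t_0,t_0+\delta]$, $\delta\le1$, is a pair of real functions $(U,f)$ such that
\[
|U,f|_n=\|U\|_{L^2(I;C_b^n)}+\|f\|_{C^{1/2}(I;\|\cdot\|_{(n)})}
\]
is finite for all $n$. Let $\cU(t,s)$ be the propagator of $i\eps\partial_t\psi=(E(\eps D)+U_t)\psi$, and let $S(t,s)$ be that of $\partial_tu=\{E+U_t,u\}_\eps$. The linear response of the density is described by
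\[
K(t,s)\phi=\rho\big[S(t,s)\{\phi,f_s\}_\eps\big],\qquad (L\sigma)_t=\int_{t_0}^tK(t,s)(V*\sigma_s)\,ds .
\]
We set $Y^n=H^n(\bR^3)\cap W^{n,1}(\bR^3)$ and $\cY^n=L^2(I;Y^n)$, and we omit the index $n=0$.

We have $\{e^{ik\cdot x},F\}_\eps=e^{ik\cdot x}d_kF$, where
\[
d_kF=\frac{F(x,v-\eps k/2)-F(x,v+\eps k/2)}{i\eps}.
\]
With $\psi(k,v)=\eps^{-1}(E(v+\eps k/2)-E(v-\eps k/2))$, define
\[
P_F^\eps(\tau,x,k)=\int e^{-i\tau\psi(k,v)}d_kF\,dv,\qquad \Pi^\eps_F(x,z,k)=\int_0^\infty e^{iz\tau}P^\eps_F(\tau,x,k)\,d\tau,
\]
taking limits if $\eps=0$. Let $m_\eps(F)=\inf|1-g\Pi_F^\eps|$. For $\eps>0$ we have $\Pi^\eps_F(x,z,k)=\Pi_F(x,\eps z,\eps k)$. Hence $m_\eps=m_1\le m_0$, and stability means $m_1>0$. By (\ref{eq:P}) below, $\Pi_F^\eps=O(1)$ in $\cS_x$. Since $\Pi^\eps_F$ is linear in $F$, the functions $m_0,m_1$ are Lipschitz with respect to one of the norms $\|\cdot\|_{(n)}$.

\bigskip

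{\bf The Vlasov solution.} Stability is an open condition, so Proposition \ref{prop:vlasov} yields the maximal solution. Choose $R$ with $\|W_t\|_{(n_1)}<R$ and $m_1(W_t)>1/R$ on $[0,T]$, and let $n_1$, $\delta$ be as in that proposition. For large $N$, the solutions $\wt W_N$ exist on $[0,\delta]$ and are bounded in $C^1([0,\delta];\cS)$. Bounded subsets of $\cS$ are precompact, so uniqueness implies that they converge to $W$. Repeating this finitely many times, we obtain $\wt W_N\to W$ in $C([0,T];\cS)$. In particular, $\wt W_{N,t}$ is uniformly stable for large $N$.

\bigskip

{\bf Construction of an approximate solution.} Let $u_0=\wt W_N$ and $H=E+V*\rho[u_0]$. For a real source $h=O(1)$ in $C([0,T];\cS)$, consider
\begin{equation}\label{eq:lin}
\partial_tu=\{H,u\}_\eps+\{V*\rho[u],u_0\}_\eps+h,\qquad u(0)=0 .
\end{equation}
Divide $[0,T]$ into a fixed number of intervals on which Proposition \ref{prop:resp} applies to the background $(V*\rho[u_0],u_0)$. On each of them, set
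\[
u^\circ(t)=S(t,t_0)u(t_0)+\int_{t_0}^tS(t,s)h_s\,ds,\qquad \sigma=(1-L)^{-1}\rho[u^\circ].
\]
Then $\sigma$ is bounded in every $\cY^n$. The function $u(t)=u^\circ(t)+\int_{t_0}^tS(t,s)\{V*\sigma_s,u_0(s)\}_\eps\,ds$ has density $\sigma$, so it solves (\ref{eq:lin}). It is real, and it is $O(1)$ in $\cS$ by Lemma \ref{lem:S}.

Let $u_j$, $j\ge1$, be the solution of (\ref{eq:lin}) with the source
\[
h_1=\eps^{-2}\big(\{H,u_0\}_\eps-\{H,u_0\}_0\big),\qquad h_j=\sum_{i=1}^{j-1}\{V*\rho[u_i],u_{j-i}\}_\eps\quad(j\ge2).
\]
By (\ref{eq:moyal}) and induction, $u_j=O(1)$ in $\cS$. Hence $f=\sum_{j=0}^J\eps^{2j}u_j$ satisfies $f_0=W_N$ and
\begin{equation}\label{eq:app}
\partial_tf=\{E+V*\rho[f],f\}_\eps+O(\eps^{2J+2})\quad\text{in }\cS .
\end{equation}

\bigskip

{\bf Comparison with the Hartree solution.} Every $Q\in X$ can be written as $\sum_j\lambda_j|\psi_j\rangle\langle\psi_j|$ with $\|(1-\Delta)\psi_j\|_{L^2}=1$ and $\sum_j|\lambda_j|=\|Q\|_X$. Since $H^2$ is an algebra and $V*Y^2\subset H^2+W^{2,\infty}$, we have
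\begin{equation}\label{eq:X}
\|Q(x;x)\|_{Y^2}\le C\|Q\|_X,\qquad\|i[V*\sigma,Q]\|_X\le C\|\sigma\|_{Y^2}\|Q\|_X .
\end{equation}
The free evolution is isometric on $X$. By the contraction principle, (\ref{eq:H}) has a unique local solution, which continues as long as its norm is bounded.

Let $Q_t=\omega_{N,t}-\Op(f_t)$, $\sigma_t(x)=\eps^3Q_t(x;x)$ and $U=V*\rho[f]$. By (\ref{eq:weyl}), (\ref{eq:app}) and (\ref{eq:X}),
\[
i\eps\partial_tQ=[E(\eps D)+U,Q]+[V*\sigma,\Op(f)]+i\cE,\qquad\|\cE\|_X\le C\|Q\|_X^2+C_J\eps^{2J-4}.
\]
We apply Proposition \ref{prop:resp} to the background $(U,f)$. Since $f=u_0+O(\eps^2)$, the number of intervals and the bound for $(1-L)^{-1}$ on $\cY^2$ do not depend on $J$, provided $\eps\le\eps_J$. On each interval, Duhamel's formula reads
\[
Q_t=Q^\circ_t+\frac1{i\eps}\int_{t_0}^t\cU(t,s)[V*\sigma_s,\Op(f_s)]\,\cU(t,s)^*\,ds,
\]
where $Q^\circ$ collects the contributions of $Q_{t_0}$ and $\cE$. Taking densities gives $(1-L)\sigma=\eps^3Q^\circ(x;x)$; here the formula for $L$ extends to $\cY^2$ by continuity. Thus $\|\sigma\|_{\cY^2}\le C\sup_I\|Q^\circ\|_X$. Differentiating the Schr\"odinger equation twice shows that $\|\cU(t,s)\|_{H^2\to H^2}\le C\eps^{-2}$. We insert these bounds into Duhamel's formula and iterate over the intervals. For $y(t)=\sup_{s\le t}\|Q_s\|_X$, we find
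\[
y(t)\le\eps^{-M}\big(y(t)^2+C_J\eps^{2J-4}\big),
\]
with an integer $M$ independent of $J$. Choose $J=M+4$. Since $y(0)=0$, continuity gives $y\le\eps^{M+3}$ for small $\eps$. The Hartree solution therefore exists on $[0,T]$, and
\begin{equation}\label{eq:exp}
\omega_{N,t}-\wt\omega_{N,t}=\sum_{j=1}^J\eps^{2j}\Op(u_j(t))+Q_t .
\end{equation}
Together with (\ref{eq:weyl}), this proves Theorem \ref{thm:conv}.

\bigskip

{\bf Proof of Remark \ref{rem:opt}.} If $V\in W^{2,\infty}$, then $\|\nabla^{n+1}V*\rho\|_{L^\infty}\le C\|\rho\|_{W^{n-1,1}}$. Thus $n-1$ derivatives of $W_t$ in $L^1$ control $n$ derivatives of the characteristic flow. Starting from the conserved $L^1$ norm, induction bounds $W_t$ in $\cS$ on bounded time intervals. Hence $T^*=\infty$.

Let $\Lambda$ be the coefficient of $\eps^2$ in (\ref{eq:moyal}) for $u=W_0$ and $U=V*\rho[W_0]$. We have $u_1(t)=th_1(0)+O(t^2)$ and $h_1(0)\to\Lambda$ in $\cS$. Testing against the unitaries $e^{i(p\cdot x+q\cdot\eps D)}$ gives $\tr|\Op(u)|\ge N|\int ue^{i(p\cdot x+q\cdot v)}|$. So if $\Lambda\ne0$, then (\ref{eq:exp}) implies
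\[
\liminf_{N\to\infty}\ (N\eps^2)^{-1}\tr|\omega_{N,t}-\wt\omega_{N,t}|\ge ct\qquad\text{for small }t>0 .
\]
We can achieve $\Lambda\ne0$ by an arbitrarily small shift $v\mapsto v-v_0$ of the data, which preserves $U$ and stability. Otherwise $\nabla^3E(v+v_0):\nabla_x^3W_0(x,v)$ would be independent of $v_0$, by analyticity, and hence zero. A Fourier transform in $x$ would then give $(k\cdot\nabla)^3E\equiv0$ for some $k\ne0$, which is false.

\section{Failure of the approximation without stability}\label{sec:fail}

In this section we prove Theorem \ref{thm:iff}. Theorem \ref{thm:conv} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. For the remaining implication, we first create a growing mode and then follow it in the nonlinear equation.

\bigskip

{\bf Limits of the Lindhard function.} For $h\in\cS(\bR^3_v)$ we have $\Pi_h(z,\xi)=\int h\,\cK_{z,\xi}\,dv$, with
\[
\cK_{z,\xi}(v)=\frac1{z-E(v+\xi)+E(v)}-\frac1{z-E(v)+E(v-\xi)} .
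\]
Write $\xi=re$ with $|e|=1$. Let $c_\pm=\int_0^1e\cdot\nabla E(v\pm\theta\xi)\,d\theta$ and $b=(c_+-c_-)/r$. These functions are smooth up to $r=0$. Moreover $b>0$, $e\cdot\nabla c_\pm>0$, and $c_\pm$ have range $(-1,1)$. With $\zeta=z/r$,
\begin{equation}\label{eq:K}
\cK_{z,\xi}=\frac b{(\zeta-c_+)(\zeta-c_-)}=b\int_0^1\big(\zeta-\theta c_+-(1-\theta)c_-\big)^{-2}d\theta .
\end{equation}
By (\ref{eq:P}), $\Pi_h(\cdot,\xi)$ is smooth up to the real axis, and the kernels $\cK_{z,\xi}$ form an equicontinuous family in $\cS'$. At $z=r$, the boundary value is the positive function
\begin{equation}\label{eq:light}
\cK_{r,\xi}(v)=\frac1{E(v)-e\cdot v}\Big(1+\frac{2e\cdot v}{E(v+\xi)+E(v-\xi)}\Big).
\end{equation}

Consider a sequence $(z_j,\xi_j)$. Since $\cK_{-\bar z,-\xi}=\overline{\cK_{z,\xi}}$, we may assume $\Re z_j\ge0$. Along a subsequence, $e_j\to e$ and the kernels converge in $\cS'$ to some $\cK$. We identify $\cK$ by testing against functions with compact support. There are two cases.
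\begin{itemize}
\item[(A)] $r_j\to r<\infty$ and $z_j/r_j\to\zeta$. If $\zeta=\infty$, then $\cK=0$. Otherwise $\cK$ is given by (\ref{eq:K}) at $\zeta+i0$. If $\Im\zeta>0$, then $\Im\cK$ is a nowhere vanishing multiple of $2\Re\zeta-c_+-c_-$. If $0\le\zeta<1$, then $\Im\cK=\frac\pi r(\delta(\zeta-c_-)-\delta(\zeta-c_+))$ for $r>0$, and $\Im\cK=\pi b\,\delta'(\zeta-c_+)$ for $r=0$. So $\Im\cK\ne0$ unless $\zeta\in[1,\infty]$.
\item[(B)] $r_j\to\infty$ and $z_j-r_j\to\zeta$. Since $E(v\pm\xi_j)-r_j\to\pm e\cdot v$ locally with all derivatives,
\[
\cK=(\zeta+i0+E(v)-e\cdot v)^{-1},
\]
with $\cK=0$ if $\zeta=\infty$. The function $E-e\cdot v$ has range $(0,\infty)$ and no critical points. So $\Im\cK\le0$, and $\Im\cK\ne0$ unless $\zeta\in[0,\infty]$.
\end{itemize}
In both cases, after passing to a further subsequence,
\begin{equation}\label{eq:alt}
\text{either}\quad\Im\cK\ne0\qquad\text{or}\qquad 0\le\cK\le\lim_j\cK_{r_j,\xi_j}.
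\end{equation}

\begin{lemma}\label{lem:dense}
An admissible $W_0$ which is not stable is a limit in $\cS$ of admissible functions with a growing mode.
\end{lemma}

\begin{proof}
It suffices to find positive approximations. Indeed, the upper bound is an open condition, and the normalization can be restored by a dilation in $x$, which preserves growing modes.

Choose a sequence with $g(\xi_j)\Pi_{W_0}(x_j,z_j,\xi_j)\to1$. Since $\Pi_{W_0}=O(1)$ in $\cS_x$, we may assume that $x_j=x_0$ is constant and that $g(\xi_j)\to g(e)\ne0$. Let $F=W_0(x_0,\cdot)$. We will perturb $W_0$ by $\chi(x-x_0)h(v)$, where $0\le\chi\in C_c^\infty$ and $\chi(0)=1$. It is enough to make $g\Pi_{F+h}$ real and close to one at some point with $\Im z>0$, since division by this value then produces a growing mode.

Suppose first that $\Im\cK\ne0$. Choose a real $h\in C_c^\infty$ with $\Im\int h\cK\ne0$. As $\Im\Pi_F(z_j,\xi_j)\to0$, there are $\lambda_j\to0$ such that $\Pi_{F+\lambda_jh}(z_j,\xi_j)$ is real. The perturbations have fixed compact support, so they preserve positivity for large $j$.

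In the second case of (\ref{eq:alt}), we have $g(e)>0$ and $\lim g(\xi_j)\Pi_F(r_j,\xi_j)\ge1$. Multiplying $W_0$ by a factor arbitrarily close to one, we may assume that $g(\xi)\Pi_{W_0}(x_0,|\xi|,\xi)>1$ for some $\xi=re$. This real quantity tends to zero as $|x_0|\to\infty$. After changing $x_0$ and $F$, we thus have
\[
g(\xi)\Pi_F(r,\xi)=1 .
\]
For real $h$ and $\varpi\in\bR$, let $\iota_h(\varpi)=\Im\Pi_h(\varpi+i0,\xi)$. This is a smooth function, and for test functions $\varphi$,
\[
\int\varphi\,\iota_h\,d\varpi=-\pi\int h\,\big(\varphi(rc_+)-\varphi(rc_-)\big)\,dv .
\]
In particular $\iota_F=0$ on $[r,\infty)$, so $\iota_F$ vanishes to infinite order at $r$.

Fix a nonzero $0\le h\in C_c^\infty$ and put $h_n=h(\cdot-ne)$. On the support of $h_n$ we have $1-c_\pm\le Cn^{-2}$ and $b\ge cn^{-3}$. Thus $\iota_{h_n}$ is supported in $J_n=[r-Cn^{-2},r]$, has integral zero, and has first moment at most $-cn^{-3}$. It therefore takes values above $c'n^{-3}$ and values below $-c'n^{-3}$. The numbers
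\[
\lambda_n=n^4\sup_{J_n}|\iota_F|+e^{-n}
\]
decay faster than any power of $n$. Hence $\lambda_nh_n\to0$ in $\cS$, while $\iota_{F+\lambda_nh_n}$ takes both signs on $J_n$ for large $n$. By continuity, $\Im\Pi_{F+\lambda_nh_n}(\cdot,\xi)$ takes both signs on $J_n+i\eta_n$ for some $0<\eta_n<1/n$. So it vanishes at a point $z_n$ of this segment. Since $z_n\to r$, we have $g(\xi)\Pi_{F+\lambda_nh_n}(z_n,\xi)\to1$.
\end{proof}

{\bf Nonlinear growth.} The next argument follows the usual route from linear to nonlinear instability (see \cite{Gr,HH}), for a background that depends on $x$ and $t$.

\begin{proposition}\label{prop:inst}
Let $V$ be as in Theorem \ref{thm:iff}, and let $F$ be admissible with a growing mode. Let $M\ge2$ be an integer and $0<\beta\le\min(c_0,1/8)$. For infinitely many $N$, there are a time $t_N\le\eps^{1/2}$ and a fermionic density $\omega_N$, with $W_N\in\cS$ and $\|W_N-F\|_{(M-1)}\le C\eps$, such that the following holds. If the Hartree solution exists on $[0,t_N]$, then
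\begin{equation}\label{eq:far}
\|\rho_{t_N}-\rho'\|_{L^1}\ge\eps^{2\beta}\qquad\text{whenever }\|\rho'\|_{W^{1,1}}\le\eps^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the maximal growth rate.} Suppose that $g(\xi_j)\Pi_F(x_j,z_j,\xi_j)\to1$ with $\Im z_j\ge\gamma>0$. Then $x_j$ is bounded. Also $\xi_j$ stays away from zero, because $|\Pi_F|\le C|\xi|/\gamma$ by (\ref{eq:P}). Case (B) cannot occur, since it would give a limit that is zero or not real. So $\xi_j$ is bounded, and then $z_j$ is bounded by (\ref{eq:Pi}). This compactness shows that there is a growing mode $(x_0,z_0,\xi_0)$ for which $\Gamma=\Im z_0$ is maximal. It also shows that $|1-g\Pi_F|$ is bounded below on $\{\Im z\ge\gamma\}$ for each $\gamma>\Gamma$.

Let $a(s,x,\xi)=g(\xi)P_F^1(s,x,\xi)$, and let $R$ solve $R=a+a*R$, with convolution in $s\ge0$. The Fourier--Laplace transform of $R$ is $g\Pi_F/(1-g\Pi_F)$. By the Paley--Wiener theorem, $e^{-\gamma s}R$ is bounded in $L^2(ds)$, uniformly in $x$ and $\xi$, for each $\gamma>\Gamma$. Now use (\ref{eq:P}), the equation for $R$, and the identity $\partial R=(\delta_0+R)*\partial a*(\delta_0+R)$ for derivatives in $x$ or $\xi$. They give
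\begin{equation}\label{eq:R}
R,\ \nabla_\xi R=O(e^{\gamma s})\quad\text{in }\cS_x,\qquad\text{for every }\gamma>\Gamma .
\end{equation}
On the other hand, $R(s,x_0,\xi_0)$ is not $O(e^{\gamma's})$ for any $\gamma'<\Gamma$. Otherwise the transform of its equation at $z_0$ would read $0=1$.

Fix $\gamma>\Gamma$ with $2M(\gamma-\Gamma)\le\beta\gamma/10$. There are arbitrarily large $s_*$ with $|R(s_*,x_0,\xi_0)|\ge e^{(2\Gamma-\gamma)s_*}$. Given $s_*$, let $N$ be the smallest integer such that $\mu=\eps^M$ satisfies $\mu e^{\gamma s_*}\le\eps^\beta$. For large $s_*$, we have $t_N:=\eps s_*\le\eps^{1/2}$ and
\begin{equation}\label{eq:choice}
\tfrac12\eps^\beta\le\mu e^{\gamma s_*}\le\eps^\beta,\qquad e^{-\gamma s_*}|R(s_*,x_0,\xi_0)|\ge\eps^{\beta/10}.
\end{equation}

\emph{Step 2: the data.} Let $F_N=F*(\pi\eps)^{-3}e^{-(x^2+v^2)/\eps}$, so that $F_N=F+O(\eps)$ in $\cS$. The operator $\Op(F_N)$ is the superposition of coherent state projections with weight $NF$. It is a fermionic density, because $0\le F\le(2\pi)^{-3}$. Set
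\[
\phi=2g(\xi_0)\cos(\xi_0\cdot x/\eps),\qquad\omega_N=e^{-i\mu\phi}\Op(F_N)e^{i\mu\phi}.
\]
Then $W_N=\exp(\mu\eps\{\phi,\cdot\}_\eps)F_N$. The operator $\eps\{\phi,\cdot\}_\eps$ has norm $O(\eps^{-n})$ with respect to $\|\cdot\|_{(n)}$, so $\|W_N-F\|_{(M-1)}\le C\eps$.

Let $f_t$ be the Taylor polynomial of degree $4M$ in $t$ of the formal solution of $\partial_tf=\{E+V*\rho[f],f\}_\eps$ with datum $F_N$. Its coefficients are $O(1)$ in $\cS$. On $[0,\eps^{1/2}]$ it solves the equation up to $O(\mu^2)$. We use the background $(U,f)$ with $U=V*\rho[f]$, which is bounded in every $H^n$.

\emph{Step 3: the evolution of the perturbation.} Let $|\cdot|_\cF$ denote the total mass of the Fourier transform in $x$, normalized by $|e^{ik\cdot x}|_\cF=1$. On phase space, let $|u|_\cF=\int|u(\cdot,v)|_\cF\,dv$. Then
\[
|\rho[u]|_\cF\le|u|_\cF,\qquad|V*\sigma|_\cF\le C|\sigma|_\cF,\qquad|\eps\{\phi,u\}_\eps|_\cF\le2|\phi|_\cF|u|_\cF .
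\]
Let $e_p=e^{ip\cdot x/\eps}$, and write $\cU(\eps s,\eps s')e_p=e^{-i(s-s')E(p)}e_p\,(1+\eta)$. Then $\eta=0$ at $s=s'$, and
\[
i\partial_s\eta=\big(E(p+\eps D)-E(p)+U\big)\eta+U .
\]
Energy estimates give $|\eta|_\cF\le C\|\eta\|_{H^2}\le C\jb{s-s'}^3$. Up to a constant factor, $|u|_\cF$ is the $L^1$ norm of the momentum kernel of $\Op(u)$. Hence $S(\eps s,\eps s')$ has norm at most $C\jb{s-s'}^6$ with respect to $|\cdot|_\cF$. For the same reason, the Wigner transform $W_{N,t}$ of a solution in $X$ is continuous in this norm.

Let $u(s)=W_{N,\eps s}-f_{\eps s}$ and $\sigma=\rho[u]$. For $s_1\le s_*$, write $\|u\|_Z=\sup_{s\le s_1}e^{-\gamma s}|u(s)|_\cF$. Duhamel's formula gives
\begin{equation}\label{eq:duh}
u(s)=\mu S(\eps s,0)\,\eps\{\phi,F_N\}_\eps+\int_0^sS(\eps s,\eps s')\,\eps\{V*\sigma(s'),f_{\eps s'}\}_\eps\,ds'+\cE(s),
\end{equation}
where $\|\cE\|_Z\le C\mu^2+Ce^{\gamma s_*}\|u\|_Z^2$.

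By (\ref{eq:symb}), the operator $\eps K(\eps s,\eps s')$ has the symbol $P_F^1(s-s',x,\eps k)+O(\eps^{1/8})$. Moreover
\[
P^1_F(s,x,\eps k)g_1(k)=O\big(\min(1,\eps|k|)\jb k^{-c_0}\big)=O(\eps^\beta).
\]
Let $\mathbf A$ and $\mathbf R$ be the convolutions in $s$ with $a(s,x,\eps D)$ and $R(s,x,\eps D)$. By Lemma \ref{lem:symb}(i), the density of the integral in (\ref{eq:duh}) equals $\mathbf A\sigma$ up to an error of norm $C\eps^\beta\|\sigma\|_Z$. By the same lemma and (\ref{eq:R}), used with an exponent in $(\Gamma,\gamma)$, the operator $\mathbf R$ is bounded on $Z$ and $(1+\mathbf R)(1-\mathbf A)=1+O(\eps)$. We take the density of (\ref{eq:duh}) and apply $1+\mathbf R$. Since $R(s,x,-\xi)=\overline{R(s,x,\xi)}$, we obtain
\begin{equation}\label{eq:sig}
\big\|\sigma-2\mu\Re\big(R(s,x,\xi_0)e^{i\xi_0\cdot x/\eps}\big)\big\|_Z\le C\eps^\beta\big(\mu+\|\sigma\|_Z\big)+C\|\cE\|_Z .
\end{equation}
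Together with (\ref{eq:duh}), this gives $\|u\|_Z\le C\mu+Ce^{\gamma s_*}\|u\|_Z^2$. By (\ref{eq:choice}) and continuity in $s_1$, we conclude that $\|u\|_Z\le C\mu$ up to $s_1=s_*$. The right side of (\ref{eq:sig}) is therefore $O(\mu\eps^\beta)$.

\emph{Step 4: the lower bound.} The function $q(x)=e^{-\gamma s_*}R(s_*,x,\xi_0)$ is $O(1)$ in $\cS_x$. By (\ref{eq:choice}), $|q|\ge\frac12\eps^{\beta/10}$ on a ball of radius $c\eps^{\beta/10}$. Hence $\|q\|_{L^2}^2\ge c\eps^{\beta/2}$. For $\varphi=\bar qe^{-i\xi_0\cdot x/\eps}$, it follows that
\[
\Big|\int\varphi\,\sigma(s_*)\,dx\Big|\ge\mu e^{\gamma s_*}\big(\|q\|_{L^2}^2-C\eps^\beta\big)\ge c\eps^{3\beta/2}.
\]
Integration by parts gives $|\int\varphi\,(\rho[f_{t_N}]-\rho')|\le C\eps^{1/2}$. As $\varphi$ is bounded, (\ref{eq:far}) follows for large $N$.
\end{proof}

{\bf Proof of Theorem \ref{thm:iff}.} Suppose that $W_0$ is not stable, and let $F^{(j)}\to W_0$ be given by Lemma \ref{lem:dense}. For large $j$, apply Proposition \ref{prop:inst} to $F^{(j)}$ with $M=j+1$ and $\beta=1/j$. Choose $N_j>N_{j-1}$ so large that $\|W_{N_j}-F^{(j)}\|_{(j)}\le1/j$. For all other $N$, use the coherent state quantization of $W_0$ from Step 2. Then $W_N\to W_0$ in $\cS$. If (iii) held, (\ref{eq:far}) would imply, for $N=N_j$ and large $j$,
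\[
\tr|\omega_{N,t_N}-\Op(F_{N,t_N})|\ge N\|\rho_{t_N}-\rho[F_{N,t_N}]\|_{L^1}\ge N\eps^{2/j}.
\]
This contradicts the bound in (iii).

\section{Critical couplings for the contact interaction}

Here we prove Theorem \ref{thm:contact}. For constant $g\ne0$, stability means that $1/g$ lies outside the closure $\Sigma$ of the range of $\Pi_{W_0}$.

\bigskip

{\bf Proof of (a).} The set $\Sigma$ is bounded, which gives stability for small $|g|$. For fixed $x$ and $\xi$, the function $\Pi_{W_0}$ extends holomorphically to the complement of $[-r,r]$ in the Riemann sphere. It vanishes at infinity, is positive for $z>r$, and commutes with complex conjugation. By the open mapping theorem, every small real number belongs to $\Sigma$.

\bigskip

{\bf Proof of (b).} We show that $\Sigma\cap\bR=[-\chi_-,\chi_+]$. Symmetrize (\ref{eq:light}) under $v\mapsto-v$, and use $E(v+\xi)+E(v-\xi)\ge2E(v)$, with equality as $\xi\to0$. This gives $\sup_{x,\xi}\Pi_{W_0}(x,|\xi|,\xi)=\chi_+$.

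Let $\Upsilon>0$ be the integrand in the definition of $\chi_-$, and let $c=(E(v+\xi/2)-E(v-\xi/2))/r$. Since $\Upsilon$ is even and $c$ is odd in $v$,
\begin{equation}\label{eq:mono}
\Pi_{W_0}=\int\Upsilon\,\frac c{\zeta-c}\,dv=\int\Upsilon\,\frac{c^2}{\zeta^2-c^2}\,dv .
\end{equation}
This formula extends to $r=0$. Consider limit values in case (A). For $\zeta\in i[0,\infty)$ they lie in $[-\chi_-,0]$. For $\zeta\in[1,\infty]$ they lie in $[0,\chi_+]$, by (\ref{eq:alt}). For all other $\zeta$ with $\Re\zeta\ge0$, (\ref{eq:mono}) has negative imaginary part. In case (B), the limit is either in $[0,\chi_+]$ or not real, because $W_0>0$. Sequences with $|x|\to\infty$ give zero.

Conversely, the values at $z=0$ and at $z=|\xi|$ are real, continuous in $x$, and tend to zero at infinity. They fill $(-\chi_-,0)$ and $(0,\chi_+)$.

\bigskip

{\bf Proof of (c).} We use the Peierls instability of a flat Fermi surface. First replace $E$ by $v^2/2$. Let $\chi_\eta$ be the convolution of $1_{[-1,1]}$ with a Gaussian of variance $\eta^2$, and let $F(v)=\chi_\eta(v_1)e^{-v^2/2}$ with $\eta\le1$. The marginal of $F$ in direction $e$ is
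\[
F_e(y)=2\pi e^{-y^2/2}\chi_{\eta'}(e_1y),\qquad\eta'^2=\eta^2+1-e_1^2 .
\]
It is even, and $F_e'<0$ for $y>0$. Since $F_e''$ is uniformly bounded on $[-\frac12,\frac12]$, we have
\[
-\int\frac{F_e'(y)}y\,dy=\int\frac{F_e(0)-F_e(y)}{y^2}\,dy\le C_0,
\]
with $C_0$ independent of $e$ and $\eta$. The classical function is $\Pi^0_F=-\int F_e'(y)(\zeta-y)^{-1}dy$. As in (\ref{eq:mono}), the real points in the closure of its range lie in $[-C_0,0]$. On the other hand, for $\xi=(2,0,0)$,
\[
\Pi_F(i\gamma,\xi)=-\int F\,\frac{4(v_1+1)}{\gamma^2+4(v_1+1)^2}\,dv .
\]
This tends to $-\infty$ if first $\eta\to0$ and then $\gamma\to0$. Fix $\eta,\gamma>0$ such that it is below $-3C_0$.

Now return to the relativistic dispersion. For small $\lambda>0$, choose $A,B>0$ such that $W_0=Ae^{-Bx^2}F(v/\lambda)$ is admissible, and let $g=-1/(2C_0A\lambda)$. Then
\[
g\Pi_{W_0}(x,\lambda^2z,\lambda\xi)=-(2C_0)^{-1}e^{-Bx^2}\,\Pi_F(z,\xi),
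\]
where the right side is computed with $E_\lambda(v)=\lambda^{-2}(E(\lambda v)-1)$. The same identity holds for $\Pi^0$. As $\lambda\to0$, we have $E_\lambda\to v^2/2$. Moreover $\nabla^2E_\lambda\ge\jb v^{-3}$, and $\nabla^2E_\lambda$ is bounded in $C_b^\infty$. So the decay estimate (\ref{eq:P}) for $P^0_F$ is uniform in $\lambda$. By dominated convergence in $\tau$, the function $\Pi_F^0$ converges uniformly to its non-relativistic version. Hence $m_0(W_0)>0$ for small $\lambda$, and Proposition \ref{prop:vlasov} gives the claim about the Vlasov equation.

However, $g\Pi_{W_0}(x,i\lambda^2\gamma,\lambda\xi)$ is real because $F$ is even, exceeds one at $x=0$, and vanishes as $|x|\to\infty$. So $W_0$ has a growing mode, and (iii) fails by Theorem \ref{thm:iff}.

\section{Auxiliary results}\label{sec:aux}

We keep the notation of Section \ref{sec:conv}, and we set
\[
w=\jb x^{-2},\qquad\tau=t-s,\qquad\kappa_0=\min(|k|,1/\eps),\qquad\kappa=\min(\jb k,1/\eps).
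\]
We begin with two standard facts.

\begin{lemma}\label{lem:S}
The propagator $S(t,s)$ is bounded with respect to each norm $\|\cdot\|_{(n)}$, uniformly in $\eps\in[0,1]$. For $u\in\cS$, the function $S(t,s)u\in\cS$ is continuous in $\eps$ at $\eps=0$.
\end{lemma}

\begin{proof}
The propagator preserves $\cS$. This follows from the Dyson series for $\cU$ if $\eps>0$, and from the characteristics if $\eps=0$. Its generator is skew-symmetric on $L^2$. By (\ref{eq:br}), the iterated commutators of the generator with $x$, $v$ and $\nabla$ have the form $B\cdot\nabla+B'$, where $B,B'$ are bounded on $L^2$ by $C(1+\|U_t\|_{C_b^j})$ for some $j$. Gronwall's lemma proves the first claim. The second follows from Duhamel's formula and (\ref{eq:moyal}).
\end{proof}

The operator $a(x,D)$ with symbol $a$ is defined by $a(x,D)e^{ik\cdot x}=a(x,k)e^{ik\cdot x}$. All bounds on symbols are meant in $\cS_x$.

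\begin{lemma}\label{lem:symb}
(i) If $a=O(1)$, then $a(x,D)$ is bounded on $L^2$ and with respect to $|\cdot|_\cF$. If also $b=O(1)$ and $a$ is Lipschitz in $k$ with $\nabla_ka=O(\eta)$, then $a(x,D)b(x,D)-(ab)(x,D)$ has norm $O(\eta)$ in both senses.

(ii) If $a(t,s,x,k)=O(h(t-s,k))$, then $\phi\mapsto\int_{t_0}^ta(t,s,x,D)\phi_s\,ds$ maps $L^2(I;L^2)$ to $\cY$, with norm at most $C\sup_k\int_0^\delta h(\tau,k)\,d\tau$.
\end{lemma}

\begin{proof}
Write $a(x,D)=\int e^{iq\cdot x}\hat a(q,D)\,dq$, where $\hat a$ decays rapidly in $q$. This gives boundedness. The difference in (i) equals
\[
\iint e^{i(q+q')\cdot x}\big[\hat a(q,D+q')-\hat a(q,D)\big]\hat b(q',D)\,dq\,dq',
\]
which is $O(\eta)$. For (ii), expand $\jb x^2a$ in the same way. Then use Young's inequality in time for fixed $k$, Plancherel's theorem, and $\|\sigma\|_Y\le C\|\jb x^2\sigma\|_{L^2}$.
\end{proof}

Next we give a WKB representation of evolved plane waves. It is exact, and it is uniform in the momentum $p$. Recall that $e_p=e^{ip\cdot x/\eps}$.

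\begin{lemma}\label{lem:wkb}
Let $\eps>0$, and let $\delta$ be small, depending on $\|U\|_{L^2(I;C_b^2)}$. For $s\le t$ in $I$, we have $\cU(t,s)(we_p)=a\,e^{i\varphi/\eps}$ with real $\varphi$, where
\[
\varphi=x\cdot p-\tau E(p)-\int_s^tU_{t'}(x)\,dt'+O(\tau^{3/2}),\qquad a=w+O(\tau)\qquad\text{in }C_b^\infty(\bR^3_x\times\bR^3_p).
\]
Moreover, $\nabla_p^2\varphi\le-c\tau\jb p^{-3}$.
\end{lemma}

\begin{proof}
Let $\varphi$ solve $\partial_t\varphi+E(\nabla_x\varphi)+U=0$ with $\varphi=x\cdot p$ at $t=s$. Since $\nabla E\in C_b^\infty$, the characteristic starting from $(y,p)$ has position $y+O(\tau)$ and momentum $p+O(\tau^{1/2})$ in $C_b^\infty$. For small $\delta$, the position is a diffeomorphism in $y$. So $\varphi$ exists, and $\nabla_x\varphi=p+O(\tau^{1/2})$ in $C_b^\infty$. Integrating the equation in time gives the expansion of $\varphi$.

Let $\partial_e=e\cdot\nabla_p$ with $|e|=1$. For small $\delta$ we have $|\nabla_x\partial_e\varphi|\ge1/2$. Since $\nabla^2E(p)\ge\jb p^{-3}$,
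\[
\big(\partial_t+\nabla E(\nabla_x\varphi)\cdot\nabla_x\big)\partial_e^2\varphi=-\nabla_x\partial_e\varphi\cdot\nabla^2E(\nabla_x\varphi)\,\nabla_x\partial_e\varphi\le-c\jb p^{-3}.
\]
This proves the last claim.

The amplitude $a=e^{-i\varphi/\eps}\cU(t,s)(we_p)$ solves $i\partial_ta=\cG a$, with the symmetric operator
\[
\cG=\eps^{-1}\big(e^{-i\varphi/\eps}E(\eps D)e^{i\varphi/\eps}-E(\nabla_x\varphi)\big).
\]
In the identity $E(p)=1+(4\pi)^{-1/2}\int_0^\infty(1-e^{-rp^2})e^{-r}r^{-3/2}dr$, write $e^{-rp^2}$ as the Fourier transform of a Gaussian. This gives the L\'evy--Khintchine formula
\[
E(p)=1+\int\big(1-e^{ip\cdot y}+ip\cdot y\big)\,\nu(dy),\qquad\int|y|^n\,\nu(dy)<\infty\quad\text{for }n\ge2 .
\]
Let $\Xi_\eps=\exp(iy\cdot\int_0^1\nabla_x\varphi(x+\theta\eps y,p)\,d\theta)$. Let $\Xi_0=\exp(iy\cdot\nabla_x\varphi)$. Then
\[
\cG a=\eps^{-1}\int\big[\Xi_0\,a(x)-\Xi_\eps\,a(x+\eps y)+\eps y\cdot\nabla a(x)\big]\,\nu(dy).
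\]
For derivatives in $(x,p)$, we have
\[
|\partial^\alpha(\Xi_\eps-\Xi_0)|\le C\eps|y|^2\jb y^{C}\quad\text{for all }\alpha,\qquad|\partial^\alpha\Xi_0|\le C|y|\jb y^{C}\quad\text{for }\alpha\ne0 .
\]
By Leibniz' rule, $\partial^\alpha(\cG a)=\cG\partial^\alpha a+\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\cG_\beta\partial^{\alpha-\beta}a$, where
\[
\cG_\beta a=\eps^{-1}\int\big[\partial^\beta\Xi_0\,\big(a(x)-a(x+\eps y)\big)+\partial^\beta(\Xi_0-\Xi_\eps)\,a(x+\eps y)\big]\,\nu(dy).
\]
Thus $\|\cG_\beta a\|_{L^2}\le C\|a\|_{H^1}$. Since $\cG$ is symmetric, Gronwall's lemma bounds $\sum_{|\alpha|\le n}\|\partial^\alpha a\|_{L^2_x}$ for every $n$, uniformly in $p$ and $\eps$. Finally,
\[
\cG a=\eps^{-1}\!\int\big[\Xi_0\big(a(x)-a(x+\eps y)+\eps y\cdot\nabla a(x)\big)+(\Xi_0-\Xi_\eps)a(x+\eps y)\big]\nu(dy)-i\nabla E(\nabla_x\varphi)\cdot\nabla a,
\]
so $\|\cG a\|_{L^2}\le C\|a\|_{H^2}$. Hence all derivatives of $\partial_ta$ are bounded in $L^2_x$. Sobolev's inequality gives $a=w+O(\tau)$.
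\end{proof}

The following lemma says that a density wave of frequency $k$ decays in time $1/\kappa$, and that the potential can be neglected while it does.

\begin{lemma}\label{lem:disp}
Let $\eps\in[0,1]$, $b\in\cS$, and let $\delta$ be as in Lemma \ref{lem:wkb}. For either sign, define
\[
\ell=e^{-ik\cdot x}\rho\big[S(t,s)\big(e^{ik\cdot x}b(x,v\pm\eps k/2)\big)\big],\qquad\ell_0=\int e^{-i\tau\psi(k,v)}b(x,v\pm\eps k/2)\,dv .
\]
Then, in $\cS_x$ and for every $n$,
\[
\ell_0=O(\jb{\kappa_0\tau}^{-n}),\qquad\ell=O(\jb{\kappa\tau}^{-n}),\qquad\ell-\ell_0=O\big((\tau+\eps)^{1/4}\jb{\kappa\tau}^{-2}\big).
\]
The first bound holds for all $\tau\ge0$. Moreover, for $F\in\cS$ and all $\tau\ge0$,
\begin{equation}\label{eq:P}
P_F^\eps=O(\kappa_0\jb{\kappa_0\tau}^{-n}),\qquad\nabla_k(gP_F^\eps)=O(1).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:S}, we may assume $\eps>0$. By complex conjugation, it suffices to treat the minus sign. Then
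\[
\ell_0=\int e^{-i\tau\Omega(k,p)}b(x,p)\,dp,\qquad\Omega(k,p)=\eps^{-1}\big(E(p+\eps k)-E(p)\big).
\]
All $p$-derivatives of $\Omega$ of positive order are $O(\kappa_0)$, and $\frac k{|k|}\cdot\nabla_p\Omega\ge c\kappa_0\jb p^{-3}$. Repeated integration by parts in this direction proves the first bound.

Define $b^\flat$ by $\Op(b)=w\Op(b^\flat)w$. Then $b^\flat=\jb x^4b+O(\eps)$ in $\cS$. Write $b^\flat=\int e^{iq\cdot x}\hat b^\flat(q,v)\,dq$, and put $B(q,p)=\hat b^\flat(q,p+\eps q/2)$, which is $O(1)$ in $\cS$. We have
\[
\Op\big(e^{ik\cdot x}b(x,v-\eps k/2)\big)=e^{ik\cdot x}\Op(b)=\eps^{-3}\iint B(q,p)\,|we_{p+\eps k'}\rangle\langle we_p|\,dp\,dq,\qquad k'=k+q .
\]
Lemma \ref{lem:wkb} therefore gives
\begin{equation}\label{eq:osc}
\ell=\iint e^{iq\cdot x}e^{-i\Theta}\,a(x,p+\eps k')\,\overline{a(x,p)}\,B(q,p)\,dp\,dq,
\end{equation}
where
\[
\Theta=k'\cdot x-\eps^{-1}\big(\varphi(x,p+\eps k')-\varphi(x,p)\big)=\tau\Omega(k',p)+O(\kappa'\tau^{3/2}).
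\]
Here $\kappa'=\min(\jb{k'},1/\eps)$, which agrees with $\kappa$ up to a factor $2\jb q$. All derivatives of $\Theta$ in $(x,p,q)$ of positive order are $O(\kappa'\tau)$. For $|k'|\ge1$ and $e=k'/|k'|$, concavity of $\varphi$ yields
\[
\partial_e\Theta=-\eps^{-1}\int_0^{\eps|k'|}\partial_e^2\varphi(x,p+re)\,dr\ge c\kappa'\tau\jb p^{-3}.
\]
To estimate $x^\beta\partial_x^\alpha\ell$, differentiate (\ref{eq:osc}) and integrate by parts $|\beta|$ times in $q$. This costs a fixed power of $\jb q\jb{\kappa'\tau}$. Then fix $q$. If $\kappa'\tau\ge2$, then $|k'|\ge1$, and each integration by parts with $\partial_e$ gains a factor $(\kappa'\tau)^{-1}$ at the price of a power of $\jb p$. The decay of $B$ absorbs all powers of $\jb p$ and $\jb q$. This proves the second bound.

Now replace $\Theta$ by $\tau\Omega(k,p)$ and $a$ by $w$ in (\ref{eq:osc}). By Lemma \ref{lem:wkb}, this changes any given seminorm by at most $C\tau^{1/2}\jb{\kappa\tau}^C$. The result is $\ell_0+O(\eps)$, because $w^2\int e^{iq\cdot x}B(q,p)\,dq=b+O(\eps)$ in $\cS$. The third bound is the geometric mean of this estimate and of the decay of $\ell$ and $\ell_0$.

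For (\ref{eq:P}), observe that
\begin{equation}\label{eq:split}
d_kF=\kappa_0\sum_\pm b_\pm(x,v\pm\eps k/2),\qquad b_\pm=O(1)\text{ in }\cS .
\end{equation}
If $\eps|k|\ge1$, take $b_\pm=\pm iF$. Otherwise take $b_+=0$ and $b_-=(F(x,v)-F(x,v+\eps k))/(i\eps|k|)$. This gives the bound on $P_F^\eps$. Next, $\nabla_k\psi=O(1)$ in $C_b^\infty(\bR_v^3)$ and $\nabla_kd_kF=\frac i2\sum_\pm\nabla_vF(x,v\pm\eps k/2)$. So the bound on $\ell_0$ implies $\nabla_kP_F^\eps=O(1)$. Finally, $|\nabla g|\le C/|k|$ and $P_F^\eps=O(|k|)$.
\end{proof}

We compare $L$ with the operator obtained by freezing the background at $F=f_{t_0}$,
\[
(L_0\sigma)_t=\int_{t_0}^t(gP_F^\eps)(t-s,x,D)\,\sigma_s\,ds .
\]
An operator on $\cY$ is called causal if its output up to any time depends only on its input up to that time.

\begin{proposition}\label{prop:resp}
There is $n_0$ such that the following holds for every $R\ge1$, uniformly over backgrounds with $|U,f|_{n_0}\le R$, once $\delta$ is small depending on $R$.

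(i) The operator $K(t,s)$ has the symbol
\begin{equation}\label{eq:symb}
P_F^\eps(\tau,x,k)+O\big((\delta+\eps)^{1/4}\kappa\jb{\kappa\tau}^{-2}\big).
\end{equation}
Moreover, $L$ and $L_0$ are bounded on $\cY$, and $\|L-L_0\|\to0$ as $\delta+\eps\to0$.

(ii) If $m_\eps(F)\ge1/R$, then $1-L_0$ has a causal inverse on $\cY$ of norm at most $C_R$. The same holds for $1-L$ if $\delta+\eps\le\delta_R$. Both inverses are bounded on every $\cY^n$, by constants that depend only on $R$, $n$, $V$ and finitely many norms $|U,f|_j$.
\end{proposition}

\begin{proof}
Formula (\ref{eq:symb}) follows from (\ref{eq:split}), Lemma \ref{lem:disp} and $f_s=F+O(\delta^{1/2})$. By Lemma \ref{lem:symb}(ii), $L_0$ maps $L^2(I;L^2)$ boundedly to $\cY$, and the contribution of $g$ to $L-L_0$ is $O((\delta+\eps)^{1/4})$. The contribution of $g_1$ has norm at most $C\sup_k|g_1(k)|\min(1,\delta\jb k)$, which tends to zero with $\delta$.

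To treat $V_2$, we use the identity
\[
[\jb x^2e^{ik\cdot x},Q]=[e^{ik\cdot x},\jb x^2Q]+[\jb x^2,Q]\,e^{ik\cdot x}.
\]
It shows that $\{\jb x^2e^{ik\cdot x},f_s\}_\eps=\kappa e^{ik\cdot x}\sum_\pm b_\pm(x,v\pm\eps k/2)$ with $b_\pm=O(1)$ in $\cS$. Hence $K(t,s)\jb x^2$ has a symbol of size $O(\kappa\jb{\kappa\tau}^{-2})$, and $K(t,s)\jb x^2\jb D^{-1}$ has a symbol of size $O(1)$. Since $\|w\,(V_2*\sigma)\|_{H^1}\le C\|\sigma\|_{L^1}$, the contribution of $V_2$ is $O(\delta)$. This proves (i).

For (ii), let $A_z=g\Pi_F^\eps(\cdot,z,\cdot)$ and $B_z=A_z/(1-A_z)$. By (\ref{eq:P}) and the assumption on $m_\eps$, both symbols are $O(1)$, and their $k$-gradients are $O(1/\Im z)$. By Lemma \ref{lem:symb}(i), both products of $1-A_z(x,D)$ and $1+B_z(x,D)$ equal $1+O(1/\Im z)$ on $L^2$. So $1-A_z(x,D)$ has a bounded holomorphic inverse on a half-plane $\Im z\ge\gamma_R$. The Fourier--Laplace transform in time turns $L_0$ into $A_z(x,D)$. By the Paley--Wiener theorem, $1-L_0$ has a bounded causal inverse on $e^{\gamma_Rt}L^2([t_0,\infty);L^2)$, and hence on $L^2(I;L^2)$. This inverse equals $1+L_0(1-L_0)^{-1}$, so it is bounded on $\cY$. A Neumann series then inverts $1-L$. Up to here we have used finitely many norms of the background, and this fixes $n_0$.

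Finally, write $K(t,s)(V*\sigma)=K(t,s)\jb x^2\big(w\,(V*\sigma)\big)$. Conjugation by a spatial translation only translates the symbol of $K(t,s)\jb x^2$ and the function $w$. So the conjugated operator $L$ depends smoothly on the translation, in operator norm on $\cY$, with bounded derivatives. The same is then true of $(1-L)^{-1}$, which is therefore bounded on $\cY^n$. The argument for $L_0$ is identical.
\end{proof}

It remains to solve the Vlasov equation. This requires only the classical condition $m_0>0$. Treating the highest derivatives as a coupled system is an idea from \cite{HR1,HK}.

\begin{proposition}\label{prop:vlasov}
There is $n_1$ such that, for every $R\ge1$, there is $\delta>0$ with the following property. If $F\in\cS$ is real, $\|F\|_{(n_1)}\le R$ and $m_0(F)\ge1/R$, then (\ref{eq:V}) has a unique solution $f\in C([0,\delta];\cS)$ with datum $F$, and $f=O(1)$ in $\cS$.
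\end{proposition}

\begin{proof}
Let $\eps=0$ and $I=[0,\delta]$, and fix a sufficiently large integer $n_*\ge n_0+8$. Consider real $\sigma\in\bigcap_n\cY^n$. For $\lambda\ge0$, set
\[
\|\sigma\|_{n,\lambda}=\sum_{|\alpha|\le n}\|e^{-\lambda t}\partial^\alpha\sigma\|_\cY,\qquad\bar\delta=\min(\delta,1/\lambda),
\]
and assume $\|\sigma\|_{n_*,0}\le1$. Let $U=V*\sigma$ and $f=f^\sigma=S(\cdot,0)F$. We look for a fixed point of
\[
\cT\sigma=(1-L_0)^{-1}\big(\rho[f^\sigma]-L_0\sigma\big).
\]
Below, $n\ge n_*$, and $C_n$ depends on $\|\sigma\|_{n-1,0}$, on $R$ and on finitely many norms of $F$, but not on $\delta$ or $\lambda$. We choose $n_1$ so that $C_{n_*}$ depends only on $R$.

\emph{Step 1: lower order terms.} By (\ref{eq:int}), $\|U_t\|_{C_b^{j-2}}+\|wU_t\|_{H^j}\le C\|\sigma_t\|_{Y^j}$. So the characteristic flow differs from the identity by a map bounded by $C_n$ in $C_b^{n-4}$. The derivatives of $f$ up to order $n-4$ are then bounded with any fixed polynomial weight, and $|U,f|_{n-5}\le C_n$. By Proposition \ref{prop:resp}, we can choose $\delta$, depending on $R$, such that
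\begin{equation}\label{eq:quarter}
\|(1-L_0)^{-1}\|\,\|L-L_0\|\le1/4
\end{equation}
for all backgrounds $(V*\sigma,f^{\sigma'})$ with $\sigma,\sigma'$ as above.

Let $\|u\|_*=\|\jb{(x,v)}^4u\|_{L^2}$. This norm controls $\|\rho[u]\|_Y$, and $S(t,s)$ is bounded with respect to it. Put $\mathsf e(t)=\sum_{l\le n-1}\|\nabla^lf_t\|_*$. For $j\le n$, $l\le n-1$ and $j+l\le n+2$,
\begin{equation}\label{eq:prod}
\|\nabla^jU_t\,\nabla^lf_t\|_*\le C_n\|\sigma_t\|_{Y^n}+C_n\|U_t\|_{C_b^5}\,\mathsf e(t).
\end{equation}
Indeed, either $l\le n-4$, and we bound $\nabla^lf$ pointwise, or else $j\le5$. Apart from the transport term, the equations for $\nabla^lf$ with $l\le n-1$ contain only such products and products with the bounded derivatives of $E$. Gronwall's lemma gives
\begin{equation}\label{eq:e}
\mathsf e(t)\le C_n+C_n\int_0^t\|\sigma_s\|_{Y^n}\,ds .
\end{equation}

\emph{Step 2: highest derivatives.} The vector $G=(\partial^\alpha f)_{|\alpha|=n}$ satisfies
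\[
\partial_tG=\{E+U,G\}_0+\mathsf MG+G'+G''.
\]
Here the matrix $\mathsf M$ is linear in $\nabla^2E$ and $\nabla^2U$, and $G'_\alpha=\{\partial^\alpha U,f\}_0$. The term $G''$ consists of the products estimated in Step 1. Hence
\[
G_t=S(t,0)[\cM_{t,0}G_0]+\int_0^tS(t,s)\big[\cM_{t,s}(G'_s+G''_s)\big]\,ds,
\]
where $\cM_{t,s}$ is the fundamental matrix of $\mathsf M$ along the characteristics. It satisfies $\|\cM_{t,s}-1\|_{C_b^{n-5}}\le C_n\tau^{1/2}$.

Take the density of a component with $\partial^\alpha=\partial_x^\alpha$. The contribution of $G'$, with $\cM$ replaced by $1$, is exactly $L\partial^\alpha\sigma$. For the contribution of $(\cM-1)G'$, write $\partial^{\alpha'}U=\jb x^2\phi$ for $|\alpha'|=n$, so that $\|\phi_s\|_{L^2}\le C\|\sigma_s\|_{Y^n}$. By Lemma \ref{lem:disp}, the resulting operator on $\phi$ has a symbol of size $C_n\tau^{1/2}\kappa\jb{\kappa\tau}^{-2}$, in the finitely many seminorms needed for Lemma \ref{lem:symb}(ii). This is where $n_*$ must be large. Note that $\tau^{1/2}e^{-\lambda\tau}\le\bar\delta^{1/2}$. The terms $G_0$ and $G''$ are estimated with (\ref{eq:prod}), (\ref{eq:e}) and Young's inequality. Altogether,
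\begin{equation}\label{eq:top}
\big\|e^{-\lambda t}\big(\partial^\alpha\rho[f]-L\partial^\alpha\sigma\big)\big\|_\cY\le C_n\bar\delta^{1/2}\big(1+\|\sigma\|_{n,\lambda}\big),\qquad|\alpha|=n .
\end{equation}
For $|\alpha|<n$, the terms $\partial^\alpha\rho[f]$ and $L_0\partial^\alpha\sigma$ satisfy this bound separately, by (\ref{eq:e}) and because $P_F^0=O(|k|)$. The latter fact also gives $\|e^{-\lambda t}[\partial^\alpha,L_0]\sigma\|_\cY\le C_n\bar\delta\|\sigma\|_{n,\lambda}$ for $|\alpha|\le n$.

\emph{Step 3: iteration.} We have
\[
(1-L_0)\partial^\alpha\cT\sigma=\partial^\alpha\rho[f]-L_0\partial^\alpha\sigma+[\partial^\alpha,L_0](\cT\sigma-\sigma).
\]
The weight $e^{-\lambda t}$ does not increase the norm of a causal operator, because $e^{-2\lambda t}1_I$ is a positive superposition of indicator functions of intervals $[0,t']$. So (\ref{eq:quarter}) and (\ref{eq:top}) give
\[
\|\cT\sigma\|_{n,\lambda}\le\tfrac14\|\sigma\|_{n,\lambda}+C_n\bar\delta^{1/2}\big(1+\|\sigma\|_{n,\lambda}+\|\cT\sigma\|_{n,\lambda}\big).
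\]
If $C_n\bar\delta^{1/2}\le1/4$, then $\cT$ preserves the condition $\|\sigma\|_{n,\lambda}\le1$. For $n=n_*$ and $\lambda=0$, we achieve this by decreasing $\delta$. For $n>n_*$, we proceed by induction and choose $\lambda=\lambda_n$ large. Thus the iterates $\cT^j0$ are bounded in every $\cY^n$, on the same interval.

By Duhamel's formula, $\rho[f^\sigma]-\rho[f^{\sigma'}]=L(\sigma-\sigma')$, where $L$ belongs to the background $(V*\sigma,f^{\sigma'})$. By (\ref{eq:quarter}), $\cT$ is a contraction in $\cY$. By interpolation, the iterates converge in every $\cY^n$. The limit satisfies $\sigma=\rho[f^\sigma]$, so $f=f^\sigma$ solves (\ref{eq:V}). It is $O(1)$ in $\cS$ by Lemma \ref{lem:S}.

For small $\delta$ we have $m_0(f_t)\ge1/(2R)$ on $I$. If another solution $f'$ agrees with $f$ at a time $t_0$, the same identity gives $(1-L)\rho[f'-f]=0$ on a short interval starting at $t_0$. Proposition \ref{prop:resp} then implies $f'=f$ there, which proves uniqueness.
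\end{proof}

\end{document}
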